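\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\E{{\cal E}}
\def\W{{\cal W}}
\def\OO{{\cal O}}
\def\SG{{\sf S}}
\def\la{\longrightarrow}
\def\Ext{\mathrm{Ext}}
\def\Tor{\mathrm{Tor}}
\def\Hom{\mathrm{Hom}}
\def\Ind{\mathrm{Ind}}
\def\Sym{\mathrm{Sym}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\title{$\Gamma_n$-structures and braided higher groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define $\Gamma_n$-structures by a finite list of torsors, isomorphisms and axioms, and prove that they are classified by $\Ext^1(L\Gamma_nB,A)$, for every $n$ and in every topos. For $n=2$ they are Breen's $\Sigma$-structures. For $n=3$ we show that the classification which Breen proposed for his $\Gamma_3$-torsor pairs fails as stated, and that it holds once a single axiom is added. We then describe all the groups $\Ext^p(L\Gamma_nB,A)$ by explicit finite data, by means of a resolution of Breen--Deligne type whose construction involves no choices. This gives a geometric description of the braided groupoids of any dimension with only two homotopy groups, the lowest and the highest.
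\end{abstract}

\section{Introduction}

Let $A$ and $B$ be abelian groups, or abelian sheaves on a site. A braided $r$-groupoid whose only non-trivial homotopy groups are $\pi_0=B$ and $\pi_r=A$ is determined by a class in $H^{r+3}(K(B,2),A)$. In \cite{Br}, Breen studied this group through a filtration built from the groups
\begin{equation}\label{ext}
\Ext^p(L\Gamma_nB,A),\qquad p+2n=r+3,
\end{equation}
where $L\Gamma_n$ is the derived functor of the $n$th divided power. The problem is to represent their elements by geometric objects. For $r=1$ one finds the quadratic map of Joyal and Street \cite{JS}. For $r=2$ one finds an $A$-torsor on $B$ with a $\Sigma$-structure, since these are classified by $\Ext^1(L\Gamma_2B,A)$ \cite{cube}. For $r=4$, Breen introduced the notion of a $\Gamma_3$-torsor pair. He asserted that such pairs are classified by $\Ext^1(L\Gamma_3B,A)$, and gave a plausibility argument in place of a proof. We know of no later work on this assertion.

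\bigskip

We first treat the case $p=1$ for all $n$. We take Roby's presentation \cite{Roby} of the divided power algebra, replace its generators by torsors and its relations by isomorphisms, and impose five families of axioms. The resulting $\Gamma_n$-structures are classified by $\Ext^1(L\Gamma_nB,A)$, with no hypothesis on $A$, $B$ or the site (theorem \ref{main}). The main point is that no further axiom is needed. This is proved by a normal form argument, in the spirit of Mac Lane's coherence theorem.

The case $n=3$ settles Breen's assertion. As stated it is false: for $B=(\Z/2)^2$ and $A=\Z/7$ the $\Ext$ group vanishes, but there is a non-trivial pair (proposition \ref{counter}). It becomes true once a certain cyclic symmetry of the pair is required to be a morphism of triextensions (theorem \ref{pairs}).

\bigskip

For $r\geq 5$ the groups (\ref{ext}) with $p\geq 2$ cannot be avoided, even when $A$ and $B$ are abstract groups. To describe them by finitely many gerbes or higher gerbes, one needs a functorial resolution of $L\Gamma_nB$ by finite sums of terms $\Z[B^k]$. For $n=1$ this is a Breen--Deligne resolution. Its existence is proved in \cite[appendix to lecture IV]{Sch} by a finiteness argument, which does not exhibit its terms. Djament and Touz\'e proved the existence of such resolutions for finitely generated polynomial functors, and also studied the number $k$ of variables required \cite{DT1,DT2}. Our contribution here is an effective construction (theorem \ref{higher}). For every $n$ we give a resolution which involves no choices, and for every $p$ a closed formula, namely the bar complex of an explicit finite category of matrices, which computes $\Ext^p(L\Gamma_nB,A)$. The proof rests on a coarse vanishing range for the Andr\'e--Quillen homology of square-zero extensions, a subject treated in depth in \cite{AB}. For another use of functor homology in the cohomology of commutative monoids, see \cite{KP}.

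In the last section we return to braided groupoids. The splitting of the filtration which we use there is due to Dold and Puppe \cite{DP}, and its naturality to Zakharov \cite{Z}.

\bigskip

As in \cite{Br}, we regard a braided $r$-groupoid or $r$-stack with homotopy groups $B$ and $A$ as being given by its Postnikov invariant. The complex $L\Gamma_nB$ is obtained by applying $\Gamma_n$ to a flat simplicial resolution of $B$ \cite[I.4.2]{Ill}. Formulas written with elements refer to local sections. The contracted product of $A$-torsors is written by juxtaposition. It is strictly commutative, so that monomials in torsors have an unambiguous meaning.

\section{Torsors with $\Gamma_n$-structure}

A {\it letter} of degree $a\geq1$ is a symbol $x^{[a]}$ with $x\in B$. We let $x^{[0]}$ denote the empty word. Let $F$ be the free associative ring on the letters, graded by degree. Its component $F_n$ is the sum of one copy of $\Z[B^k]$ for each sequence $(a_1,\ldots,a_k)$ of positive integers with sum $n$, which we call the {\it type} of the corresponding words. For $x,y\in B$ and $a,b\geq1$ we introduce three {\it moves}:
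\begin{equation}\label{moves}
\begin{array}{lrcl}
\sigma:& x^{[a]}y^{[b]}&\la& y^{[b]}x^{[a]},\\[2pt]
\alpha:& (x+y)^{[a]}&\la& \sum_{i+j=a}x^{[i]}y^{[j]},\\[2pt]
\mu:& x^{[a]}x^{[b]}&\la& \binom{a+b}{a}\,x^{[a+b]}.
\end{array}
\end{equation}
Let $\widetilde M$ be the free $F$-bimodule on the moves, and let $\partial:\widetilde M\to F$ be the bimodule map which sends a move $\rho:f\to g$ to $f-g$. An {\it arrow} $f\to g$ is an element $m$ with $\partial m=f-g$. Arrows are composed by adding them, so that $0$ is the identity arrow of each object. The product of $m:f\to g$ and $m':f'\to g'$ is
\[ m\cdot m'=mf'+gm':\ ff'\la gg'. \]
For words $u,v$, we denote by $\sigma_{u,v}:uv\to vu$ the arrow which carries the letters of $v$ across $u$, one after the other. This is extended bilinearly to $u,v\in F$.

It is convenient to set $e_x(t)=\sum_{a\geq0}x^{[a]}t^a$, and to collect the moves into arrows between formal series
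\[ \alpha_{x,y}(t):e_{x+y}(t)\to e_x(t)e_y(t),\qquad \mu_x(s,t):e_x(s)e_x(t)\to e_x(s+t). \]
The coefficients which are not defined by (\ref{moves}) are identity arrows. Our axioms are the following equalities of arrows. Those between series are to be read coefficient by coefficient.

\begin{itemize}
\item[(A1)] For moves $\rho:f\to g$ and $\rho':f'\to g'$, and any word $w$,
\[ (gw\rho')\circ(\rho wf')=(\rho wg')\circ(fw\rho'). \]
\item[(A2)] On two-letter words, $\sigma\circ\sigma=1$. For a move $\rho:f\to g$ and a letter $\ell$,
\[ \sigma_{g,\ell}\circ(\rho\ell)=(\ell\rho)\circ\sigma_{f,\ell}. \]
\item[(A3)] $\alpha$ is associative and commutative:
\[ (\alpha_{x,y}\cdot1)\circ\alpha_{x+y,z}=(1\cdot\alpha_{y,z})\circ\alpha_{x,y+z},\qquad \sigma\circ\alpha_{x,y}=\alpha_{y,x}. \]
\item[(A4)] $\mu$ is associative and commutative:
\[ \mu_x(s+t,t')\circ(\mu_x(s,t)\cdot1)=\mu_x(s,t+t')\circ(1\cdot\mu_x(t,t')), \]
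\[ \mu_x(t,s)\circ\sigma=\mu_x(s,t). \]
\item[(A5)] $\alpha$ and $\mu$ are compatible:
\[ \alpha_{x,y}(s+t)\circ\mu_{x+y}(s,t)=(\mu_x(s,t)\cdot\mu_y(s,t))\circ(1\cdot\sigma\cdot1)\circ(\alpha_{x,y}(s)\cdot\alpha_{x,y}(t)). \]
\end{itemize}
An {\it instance} of an axiom is one of these equalities, multiplied on the left and on the right by words. In a given degree, the instances fall into finitely many families, each parametrized by a power of $B$.

\begin{definition}\label{def}
A $\Gamma_n$-structure $\E$ on $B$ with values in $A$ consists of the following data.

i) For each type $(a_1,\ldots,a_k)$ of degree $n$, an $A$-torsor on $B^k$. Its fibre at a word $w$ is denoted $\E(w)$, and we set $\E(\sum c_ww)=\prod\E(w)^{c_w}$.

ii) For each move $f\to g$ and words $u,v$ such that $ufv$ has degree $n$, an isomorphism $\E(ufv)\to\E(ugv)$. These are required to form isomorphisms of torsors over the powers of $B$ which parametrize them.

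\noindent Every arrow of degree $n$ then induces an isomorphism, and we require that these satisfy all instances of degree $n$ of (A1)--(A5). A morphism of $\Gamma_n$-structures is a family of isomorphisms of the torsors in i) which commutes with the isomorphisms in ii).
\end{definition}

\begin{theorem}\label{main}
Let $A$ and $B$ be abelian sheaves on a site, and let $n\geq 1$. The Picard groupoid of $\Gamma_n$-structures on $B$ with values in $A$ is naturally equivalent to the one defined by the complex $\tau_{\leq0}\mathrm{RHom}(L\Gamma_nB,A[1])$. In particular the isomorphism classes form the group $\Ext^1(L\Gamma_nB,A)$, and each object has automorphism group $\Hom(\Gamma_nB,A)$.
\end{theorem}

\begin{example}\label{sigma}{\rm
A $\Gamma_1$-structure is a commutative extension of $B$ by $A$. For $n=2$, set $L_x=\E(x^{[2]})$. The move $\alpha$ identifies $\E(x^{[1]}y^{[1]})$ with $\Lambda(L)_{x,y}=L_{x+y}L_x^{-1}L_y^{-1}$, and the axioms make this a symmetric biextension. Thus $L$ has a cube structure. The move $\mu$ is an isomorphism $\Lambda(L)_{x,x}\simeq L_x^2$. Since
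\[ \Lambda(L)_{x,x}\simeq\Lambda(L)_{x,-x}^{-1}\simeq L_xL_{-x}, \]
it amounts to a symmetry $L_x\simeq L_{-x}$.

By \cite[\S8]{cube}, torsors with $\Sigma$-structure are also described by the complex $\tau_{\leq0}\mathrm{RHom}(L\Gamma_2B,A[1])$. They are therefore equivalent to $\Gamma_2$-structures, with the same underlying torsor $L$, and we will use them in this form. The canonical isomorphism $L_{2x}\simeq L_x^4$ is $\alpha$ followed by $\mu$. There is only one natural such isomorphism, since it is determined by the case $B=\Z$, where all the structures are locally trivial.}
\end{example}

\section{The coherence of the axioms}

Let $P_0(B)=F_n$, let $P_1(B)$ be the degree $n$ part of $\widetilde M$, and let $P_2(B)$ be the free abelian group on the instances of degree $n$ of the axioms. We map $P_2(B)$ to $P_1(B)$ by taking the difference of the two sides of each instance. Each $P_i(B)$ is a finite sum of terms $\Z[B^k]$. We map $P_0(B)$ to $\Gamma_nB$ by $x^{[a]}\mapsto\gamma_a(x)$.

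\begin{proposition}\label{exact}
When $B$ is a free abelian group of finite rank, the sequence
\[ P_2(B)\la P_1(B)\la P_0(B)\la\Gamma_nB\la0 \]
is exact.
\end{proposition}

\begin{pf}
We treat all $n$ together. Let $M$ be the quotient of $\widetilde M$ by the instances of the axioms. The ring $F/\partial M$ is commutative, and is defined by the relations $e_{x+y}(t)=e_x(t)e_y(t)$ and $e_x(s)e_x(t)=e_x(s+t)$. These imply $e_{cx}(t)=e_x(t)^c=e_x(ct)$ for all $c\in\Z$, so that $F/\partial M=\Gamma B$. It remains to show that $\partial:M\to F$ is injective. Since $0$ is a retract of $\Z$, we may suppose that $B$ has a basis $b_1,\ldots,b_d$ with $d\geq1$.

From now on, arrows are elements of $M$. By (A1) we have $(\partial m)m'=m(\partial m')$, so the product of arrows is compatible with composition. It is also associative, and additive in each factor. Axioms (A1) and (A2) contain the Coxeter relations for the moves $\sigma$. Every permutation of the letters of a word therefore defines an arrow. By the same two axioms, such an arrow commutes with any move applied to a block of letters which the permutation keeps together. By additivity, $\sigma_{f,g}$ is natural in $f$ and $g$ with respect to all arrows.

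Let $F^0\subset F$ be the subring generated by the letters $b_j^{[a]}$. Let $M^0\subset M$ be the $F^0$-bimodule generated by the moves $\sigma$ and $\mu$ on these letters. An arrow between objects of $F^0$ is called {\it elementary} if it lies in $M^0$, and we use the same term for series. Composites, inverses and products of elementary arrows are elementary, and so is $\sigma_{f,g}$ for $f,g\in F^0$.

\medskip
{\it Step 1: $\partial$ is injective on $M^0$.} Consider first a word in the letters $b_j^{[a]}$ with $j$ fixed. All ways of merging it into a multiple of a single letter, by moves $\mu$, give the same arrow. This follows by induction on the length, since two different first moves are either disjoint, and commute by (A1), or overlap, and are compared by the associativity in (A4). This arrow is unchanged when it is preceded by a move $\sigma$, as one sees by merging the two exchanged letters first and using the commutativity in (A4).

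For any word $w\in F^0$, let $\kappa(w)$ be the following arrow. First sort the letters by their index $j$, preserving the order of those with the same index, and then merge each of the resulting blocks. Extend $\kappa$ to an additive map $F^0\to M^0$. We claim that
\[ \kappa(f)=\kappa(g)\circ m \]
for each additive generator $m=u\rho v:f\to g$ of $M^0$. If $\rho$ exchanges letters of different indices, both sides sort $f$ by the same permutation. Otherwise the two letters involved in $\rho$ are kept together by the sorting. We may then apply $\rho$ after the sorting, and the claim follows from the previous paragraph. Hence $m=\kappa(\partial m)$ for all $m\in M^0$.

\medskip
{\it Step 2: making $\alpha$ elementary.} We consider only homogeneous series, in which the coefficient of $t^a$ has degree $a$. Note that a series in $F^0[[t]]$ with constant term $1$ is invertible in $F^0[[t]]$. Consider the pairs $(x,\nu)$, where $x\in B$ and $\nu:e_x(t)\to f$ is an arrow whose target is such a series. Let $\widetilde B$ be the set of these pairs, modulo composition of $\nu$ with elementary arrows. The rule
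\[ (x,\nu)+(y,\nu')=(x+y,\ (\nu\cdot\nu')\circ\alpha_{x,y}) \]
is well defined on $\widetilde B$, and is associative by (A3). If $f$ and $f'$ are the targets of $\nu$ and $\nu'$, then (A3) and the naturality of $\sigma$ give
\[ (\nu'\cdot\nu)\circ\alpha_{y,x}=\sigma_{f,f'}\circ(\nu\cdot\nu')\circ\alpha_{x,y}. \]
Since $\sigma_{f,f'}$ is elementary, the rule is commutative.

Subtraction is also possible. Given $(x,\nu:e_x\to f)$ and $(x+y,\lambda:e_{x+y}\to h)$, the element
\[ \nu'=f^{-1}(\lambda-\alpha_{x,y}-\nu e_y) \]
satisfies $\partial\nu'=e_y-f^{-1}h$ and $(\nu\cdot\nu')\circ\alpha_{x,y}=\lambda$. It follows that $\widetilde B$ is an abelian group. As $B$ is free, the projection $\widetilde B\to B$ has an additive section which sends each $b_j$ to the class of the identity arrow of $e_{b_j}$. We choose representatives $\nu_x:e_x\to f_x$ for its values, with $\nu_{b_j}$ the identity. The additivity of the section means that all the arrows
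\[ \bar\alpha_{x,y}=(\nu_x\cdot\nu_y)\circ\alpha_{x,y}\circ\nu_{x+y}^{-1} \]
are elementary.

\medskip
{\it Step 3: $\mu$ becomes elementary as well.} Set
\[ \bar\mu_x=\nu_x(s+t)\circ\mu_x(s,t)\circ(\nu_x(s)\cdot\nu_x(t))^{-1}. \]
Conjugating (A5) by the arrows $\nu$, we find
\[ \bar\alpha_{x,y}(s+t)\circ\bar\mu_{x+y}=(\bar\mu_x\cdot\bar\mu_y)\circ(1\cdot\sigma\cdot1)\circ(\bar\alpha_{x,y}(s)\cdot\bar\alpha_{x,y}(t)). \]
Suppose that $\bar\mu_x$ and $\bar\mu_{x+y}$ are elementary. Then so is
\[ \bar\mu_x\cdot\bar\mu_y=\bar\mu_x\,f_y(s)f_y(t)+f_x(s+t)\,\bar\mu_y, \]
and hence so is $\bar\mu_y$, because $f_x(s+t)$ is invertible. The set of $x$ for which $\bar\mu_x$ is elementary is thus closed under subtraction. It contains the basis, so it is all of $B$.

\medskip
{\it Step 4.} Let $\pi:F\to F^0$ be the ring map defined by $\pi(e_x)=f_x$. The coefficients of the $\nu_x$ are arrows $\ell\to\pi(\ell)$, one for each letter $\ell$. Taking products and sums, we obtain arrows $\nu(f):f\to\pi(f)$ which are additive and multiplicative in $f\in F$. For $m:f\to g$, set
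\[ \bar m=\nu(g)\circ m\circ\nu(f)^{-1}=m-\nu(\partial m). \]
This is additive in $m$, and $\overline{u\rho v}=\pi(u)\bar\rho\,\pi(v)$. For each move $\rho$, the arrow $\bar\rho$ is elementary: by naturality for $\sigma$, by step 2 for $\alpha$, and by step 3 for $\mu$. Hence $\bar m\in M^0$ for all $m\in M$. If $\partial m=0$, then $m=\bar m$ lies in $M^0$, and so $m=0$ by step 1.
\end{pf}

\begin{pf}[Proof of theorem \ref{main}]
The functors $\Z[B^k]$ are projective generators of the category of functors on free abelian groups of finite rank. By proposition \ref{exact}, we may extend $P_2\to P_1\to P_0$ to a resolution $P_\bullet$ of $\Gamma_n$ by sums of such functors. By Yoneda's lemma its differentials are linear combinations of integer matrices, so $P_\bullet(B)$ is defined for every abelian group $B$. Passing to filtered colimits, we see that it resolves $\Gamma_nB$ whenever $B$ is free.

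For an arbitrary group $B$, let $B_\bullet\to B$ be the standard free simplicial resolution. Each map $B_\bullet^k\to B^k$ is a weak equivalence of simplicial sets, and so induces an isomorphism in homology. We obtain natural quasi-isomorphisms
\[ \Gamma_n(B_\bullet)\longleftarrow\mathrm{Tot}\,P_\bullet(B_\bullet)\la P_\bullet(B). \]
When $B$ is a sheaf, we apply this to its groups of sections and sheafify. Thus $P_\bullet(B)\simeq L\Gamma_nB$ in all cases.

We now use the dictionary of \cite[VII, \S\S1 and 3]{SGA7}. For a complex $P_\bullet$ in non-negative degrees, $\tau_{\leq0}\mathrm{RHom}(P_\bullet,A[1])$ describes the extensions of $P_0$ by $A$, together with a splitting of their pullback to $P_1$ which induces the canonical splitting on $P_2$. Furthermore, an extension of $\Z[X]$ by $A$ is the same as an $A$-torsor on $X$. For our complex, the extension, the splitting and the condition on $P_2$ are respectively the data i), the data ii) and the axioms of definition \ref{def}.
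\end{pf}

\section{Comparison with $\Gamma_3$-torsor pairs}

We recall the definition in the last section of \cite{Br}. A $\Gamma_3$-torsor pair consists of $A$-torsors $E$ on $B^2$ and $L$ on $B$, with the following structure.

\medskip
i) $E$ has a $\Sigma$-structure in its first variable and a commutative extension law in its second variable. This law is a morphism of $\Sigma$-structures.

\smallskip
ii) There are given isomorphisms $\alpha_L:\Lambda(L)_{x,y}\to E_{x,y}E_{y,x}$ and $\beta:E_{x,x}\to L_x^3$.

\medskip\noindent
By i), the torsor $T_{x,y,z}=E_{x+y,z}E_{x,z}^{-1}E_{y,z}^{-1}$ is a triextension, symmetric in $x$ and $y$. Let
\[ \Theta(L)_{x,y,z}=\Lambda(L)_{x+y,z}\,\Lambda(L)_{x,z}^{-1}\,\Lambda(L)_{y,z}^{-1}. \]
Together with the law in the second variable of $E$, the map $\alpha_L$ induces an isomorphism $\theta_{x,y,z}:\Theta(L)_{x,y,z}\to T_{x,y,z}$. Since $\Theta(L)$ is canonically symmetric in its three variables, one may set
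\[ \psi_{x,y,z}=\theta_{y,z,x}\circ\theta_{x,y,z}^{-1}:\ T_{x,y,z}\la T_{y,z,x}. \]
The inverse of $\psi_{y,y,x}$, followed by $T_{y,y,x}\simeq E_{y,x}^2$, gives an isomorphism $E_{x+y,y}\to E_{x,y}E_{y,y}E_{y,x}^2$. Combining it with the one in which $x$ and $y$ are exchanged, one obtains
\[ \chi:\ E_{x+y,x+y}E_{x,x}^{-1}E_{y,y}^{-1}\la E_{x,y}^3E_{y,x}^3. \]
The definition ends with three conditions.

\medskip
iii) (a) The canonical isomorphism $\Lambda(L)_{x+y,z}\Lambda(L)_{x,y}\simeq\Lambda(L)_{x,y+z}\Lambda(L)_{y,z}$ corresponds under $\alpha_L$ to the one induced by $\psi$ and the law of $E$.

\smallskip
\phantom{iii)} (b) $\alpha_L$ commutes with the exchange of $x$ and $y$.

\smallskip
\phantom{iii)} (c) $\alpha_L^3\circ\Lambda(\beta)=\chi$.

\medskip
Condition (a) has the appearance of an associativity constraint. However, $\psi$ is itself defined by transporting the canonical symmetry of $\Theta(L)$ along $\alpha_L$, so that (a) is a consequence of (b). This is the source of the following example.

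\begin{proposition}\label{counter}
Let $B=(\Z/2)^2$ and $A=\Z/7$. Then $\Ext^1(L\Gamma_3B,A)=0$, but there exists a non-trivial $\Gamma_3$-torsor pair on $B$.
\end{proposition}

\begin{pf}
Multiplication by $2$ vanishes on $B$, and induces multiplication by $8$ on $L\Gamma_3B$. Since $8$ is invertible on $A$, the $\Ext$ group is zero.

Let $L$ be the trivial torsor, let $E$ be the trivial torsor with its trivial structure i), and let $\beta$ be the identity. Let $\alpha_L$ be translation by
\[ a(x,y)=\begin{cases}1&\text{if $x$ and $y$ generate $B$,}\\ 0&\text{otherwise.}\end{cases} \]
This function is symmetric, so (b) holds. The map $\theta$ is translation by $a(x+y,z)-a(x,z)-a(y,z)$, and therefore $\psi$ is translation by
\[ \delta a(x,y,z)=a(x,y+z)+a(y,z)-a(x+y,z)-a(x,y). \]
Condition (a) says precisely this. Since $a(x,x+y)=a(x,y)$ and $a(0,y)=a(x,x)=0$, we have $\delta a(x,x,y)=2a(x,y)$. Hence $\chi$ is translation by
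\[ -\delta a(x,x,y)-\delta a(y,y,x)=-4a(x,y). \]
Condition (c) reads $3a=-4a$, which holds in $\Z/7$.

An automorphism of $E$ which respects i) is a map $B^2\to A$ additive in the second variable, and is therefore zero. If our pair were isomorphic to the trivial one, $a$ would thus have the form $c(x+y)-c(x)-c(y)$. This would give $\delta a=0$, which is not the case.
\end{pf}

In this example, the section of $E$ defines a composition law on $L$ which is not associative. The final proposition of \cite{Br} therefore also needs a further hypothesis, for instance that the section be compatible with $\psi$.

\begin{definition}
A $\Gamma_3$-torsor pair is admissible if it satisfies the following condition.

iv) The isomorphism $\psi:T_{x,y,z}\to T_{y,z,x}$ is a morphism of triextensions. In other words, it carries the partial law in each of the variables $x,y,z$ to the partial law in the same variable.
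\end{definition}

\begin{theorem}\label{pairs}
For abelian sheaves $A$ and $B$ on any site, the admissible $\Gamma_3$-torsor pairs form a Picard groupoid equivalent to that of $\Gamma_3$-structures. It is therefore described by $\tau_{\leq0}\mathrm{RHom}(L\Gamma_3B,A[1])$, and admissible pairs are classified by $\Ext^1(L\Gamma_3B,A)$.
\end{theorem}

\begin{pf}
Given the data of definition \ref{def} for $n=3$, set
\[ L_x=\E(x^{[3]}),\qquad E_{x,y}=\E(x^{[2]}y^{[1]}). \]
We use $\sigma$ to identify $\E(y^{[1]}x^{[2]})$ with $E_{x,y}$, and the move $\alpha$ on the first letter of $(x+y)^{[2]}z^{[1]}$ to identify $\E(x^{[1]}y^{[1]}z^{[1]})$ with $T_{x,y,z}$. The move $\alpha$ in degree $3$ gives $\alpha_L$, and the move $\mu$ on type $(2,1)$ gives $\beta$. Let $\sigma_{12}$ and $\sigma_{23}$ be the two moves $\sigma$ on $T$. We go through the axioms, and show that each one either is a condition on the pair, or defines one of the remaining isomorphisms, or holds automatically.

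\smallskip
1. Consider the instances of degree $2$ followed by a letter $z^{[1]}$, the axioms (A3) for this last letter, and the instances of (A1) between a move to its left and the move $\alpha$ on it. They say that $E$ has a $\Gamma_2$-structure in the first variable, and a commutative extension law in the second which is a morphism of $\Gamma_2$-structures. By example \ref{sigma}, this is i). It determines the three partial laws of $T$, the move $\sigma_{12}$, and the move $\mu$ on the first two letters of $T$.

\smallskip
2. The instances of (A2) in which $\rho$ is $\alpha$ or $\mu$, and $\rho\ell$ has degree $3$, define the two moves $\alpha$ on type $(1,2)$ and the move $\mu$ on the last two letters of $T$. The commutativity in (A4) defines $\mu$ on type $(1,2)$.

\smallskip
3. The commutativity in (A3) in degree $3$ is (b). Assume that it holds. Both sides of the associativity in (A3) in degree $3$ are isomorphisms
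\[ L_{x+y+z}\la L_xL_yL_z\,(E_{x,y}E_{y,x})(E_{x,z}E_{z,x})(E_{y,z}E_{z,y})\,T_{x,y,z}. \]
Replacing each bracket by $\Lambda(L)$ by means of $\alpha_L$, we may view them as maps $\Theta(L)_{x,y,z}\to T_{x,y,z}$. The first is $\theta_{x,y,z}$. By 2, the second is $\theta_{y,z,x}$ followed by the cyclic permutation built from $\sigma_{12}$ and $\sigma_{23}$. The axiom thus says that the cyclic permutation acts by $\psi$. Moreover $\theta$ commutes with the exchange of $x$ and $y$, because the law of $E$ is commutative. Hence the axiom defines $\sigma_{23}$, and says that the permutations act on $T$ by transport from $\Theta(L)$. The Coxeter relations are then automatic.

\smallskip
4. The instances of (A1) and (A2) which compare $\sigma_{23}$ with the moves $\alpha$ on $T$ say that $\sigma_{23}$ preserves the first partial law and exchanges the other two. By 1, $\sigma_{12}$ has the corresponding property. These instances are therefore equivalent to iv).

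\smallskip
5. By 2, the associativity in (A4) says that the cyclic permutation acts trivially on $T_{x,x,x}$. This is automatic, since on $\Theta(L)_{x,x,x}$ it only permutes equal factors.

\smallskip
6. Consider the coefficient of $s^2t$ in (A5). Expanding $(x+y)^{[2]}(x+y)^{[1]}$ by $\alpha$ gives four factors $E$ and the two factors $T_{x,y,x}$ and $T_{x,y,y}$. The right-hand side of (A5) sends these two to $E_{x,y}^2$ and $E_{y,x}^2$, by a permutation followed by $\mu$. The choice of permutation does not matter, because $\sigma_{12}$ is the identity on $T_{x,x,y}$. By 3, this is the construction of $\chi$, and so the axiom is (c).

\smallskip
Every other instance is obtained from one of these by a permutation of the letters. It follows from that one, since by 1--4 all the moves are compatible with permutations. Finally, (a) follows from (b), and a morphism of $\Gamma_3$-structures amounts to isomorphisms of $L$ and $E$ which respect i) and ii). This proves the equivalence, and theorem \ref{main} gives the rest.
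\end{pf}

\section{Higher invariants: $\Gamma_n$-structures of level $p$}

We now fix $n\geq 1$ and pass to the higher $\Ext$ groups. Let $\W$ be the following category. An object is a non-empty sequence $m=(m_1,\ldots,m_k)$ of positive integers. We write $k=k(m)$ and $|m|=\sum m_j$. A morphism $m\to m'$ is a $k(m')\times k(m)$ matrix $f$ with entries in $\N$ and no zero column, such that $fm\leq m'$ in each coordinate. The sets of morphisms are finite, and are empty unless $|m|\leq|m'|$. We denote by $\W_i$ the finite full subcategory defined by
\begin{equation}\label{bounds}
k(m)\leq n+i,\qquad |m|\leq 2^in.
\end{equation}

Let $D(m)\subset\Gamma_n(\Z^k)$ be spanned by the basis monomials $\gamma_{a_1}(e_1)\cdots\gamma_{a_k}(e_k)$ with $a_j\leq m_j$ for all $j$. Then $D$ is a covariant functor on $\W$, and $Y_B(m)=\Z[B^{k(m)}]$ is a contravariant one. We attach two kinds of complexes to them. The first is the bar complex $C^{(i)}_\bullet(B)$ of $\W_i$, with its usual differential:
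\begin{equation}\label{bar}
C^{(i)}_j(B)=\bigoplus_{m^0\to\cdots\to m^j\ \mathrm{in}\ \W_i}\Z[B^{k(m^j)}]\otimes D(m^0).
\end{equation}
For the second, we set $\Omega_0=D$ and define inductively
\[ G_i=\bigoplus_{m\in\W_i}\Z[\W(m,-)]\otimes\Omega_i(m),\qquad\Omega_{i+1}=\ker(G_i\la\Omega_i), \]
where the arrow is the tautological one. Each $\Omega_i(m)$ is a free abelian group of finite rank, given as the kernel of an explicit integer matrix when $i\geq 1$. The $G_i$ form a complex of projective functors, and we set
\[ Q_i(B)=Y_B\otimes_\W G_i=\bigoplus_{m\in\W_i}\Z[B^{k(m)}]\otimes\Omega_i(m). \]

\begin{theorem}\label{higher}
Let $B$ be an abelian sheaf on any site.

i) The complex $Q_\bullet(B)$ is naturally quasi-isomorphic to $L\Gamma_nB$.

ii) There is a natural map $C_\bullet^{(i)}(B)\to L\Gamma_nB$ in the derived category, whose cone has no homology in degrees $\leq i$. In particular, for all $A$ and $p$,
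\[ \Ext^p(L\Gamma_nB,A)\simeq\Ext^p(C_\bullet^{(p+1)}(B),A). \]
\end{theorem}

We define a {\it $\Gamma_n$-structure of level $p$} to be a point of the space of maps $C_\bullet^{(p+1)}(B)\to A[p]$. In geometric terms, it assigns a map $B^{k(m)}\to K(A,p)$ to each object $m$ of $\W_{p+1}$ and each basis monomial of $D(m)$. Such a map is a function for $p=0$, a torsor for $p=1$, a gerbe for $p=2$, and so on. By (\ref{bar}), these objects are related by an equivalence for each arrow of $\W_{p+1}$, and by a $j$-arrow for each chain of $j\leq p$ arrows, subject to an identity for each chain of $p+1$ arrows. The theorem says that these finite collections of data are classified by $\Ext^p(L\Gamma_nB,A)$. For $p=1$ they are equivalent to the much smaller data of definition \ref{def}.

\bigskip

All the maps in the proof will be natural in $B$ at the level of complexes. We may therefore suppose that $B$ is an abstract group, and sheafify at the end.

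Let $\SG X$ be the free commutative semigroup on a set $X$, whose elements are the non-empty finite multisets in $X$. We view an element of $\SG^iX$ as a rooted tree of height $i$, with leaves labelled by $X$. A commutative semigroup $X$ has a standard simplicial resolution $\SG^{\bullet+1}X$, whose group completion is the simplicial abelian group $\Z[\SG^\bullet X]$. In degree $i$, the face $d_0$ sends a tree to the sum of its branches. The face $d_i$ adds up the labels in each innermost bracket, and the other faces remove one level of brackets.

\begin{lemma}\label{trees}
For an abelian group $B$, the map $\Z[\SG^\bullet B]\to B$ is a resolution.
\end{lemma}

\begin{pf}
The map from a commutative monoid to its group completion induces a weak equivalence of classifying spaces. This follows from theorem A of \cite{QK}, since the comma category is filtered. Adjoin a unit to both sides of the weak equivalence $\SG^{\bullet+1}B\to B$, and apply this fact in each degree. We find that $\Z[\SG^\bullet B]\to B$ induces a weak equivalence of classifying spaces, and so is itself a weak equivalence.
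\end{pf}

For an object $c$ of $\W$, let $V_c$ be the quotient of $\Z[\W(-,c)]$ by the subfunctor consisting of its values on the objects $m$ with $|m|<|c|$. For a covariant functor $G$, the group $V_c\otimes_\W G$ is the quotient of $G(c)$ by the images of all $G(m)$ with $|m|<|c|$.

Let $k=k(c)$ and $\underline k=\{1,\ldots,k\}$. We define a simplicial group $J_\bullet$ by $J_i=\Z[\SG^i\underline k]$. Its operators are as above, except that $d_0$ kills a tree with more than one branch, and $d_i$ kills a tree in which some innermost bracket has more than one leaf. It is graded by $\N^k$, the multidegree of a tree counting its leaves with each label.

\begin{lemma}\label{tor}
The complex $Y_B\otimes^L_\W D$ is naturally quasi-isomorphic to $L\Gamma_nB$. The group $\Tor^\W_s(V_c,D)$ is the part of multidegree $c$ of $\pi_s\Gamma_n(J_\bullet)$.
\end{lemma}

\begin{pf}
The group $\Gamma_n(\Z[\SG^iX])$ has a basis of monomials $\prod_\tau\gamma_{a_\tau}(\tau)$. The {\it content} of such a monomial is the multiset of the labels of its leaves, each leaf of $\tau$ being counted $a_\tau$ times. When $X$ is the semigroup $\SG\underline k=\N^k\setminus\{0\}$, we call the sum of the content its {\it total}.

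For $m\in\W$ with $k(m)=k$, let $K_i(m)\subset\Gamma_n(\Z[\SG^i(\SG\underline k)])$ be spanned by the monomials of total $\leq m$. The simplicial operators do not increase totals, so $K_\bullet$ is a simplicial functor on $\W$, augmented over $D$. The augmented simplicial group $\Z[\SG^{\bullet+1}\underline k]\to\Z^k$ has an extra degeneracy, induced by $\underline k\to\SG\underline k$, and this preserves totals. Hence $K_\bullet\to D$ is a resolution.

Let $\OO_u\subset\W$ be the full subcategory of objects with $|m|=u$. Its morphisms are the surjections $\underline k\to\underline k'$ which carry $m$ to $m'$. For any set $X$, the functor $m\mapsto X^{k(m)}$ on $\OO_u$ is a disjoint union of representable functors. Indeed, a map $\underline k\to X$ factors uniquely through its image. There is one component for each multiset $\xi$ of $u$ elements of $X$, represented by the sequence $m_\xi$ of its multiplicities. Taking $X=\SG\underline k'$ and keeping the multisets of sum $\leq m'$, we get a similar decomposition of $\W(-,m')$ on $\OO_u$. The left Kan extension $\Ind_u$ from $\OO_u$ to $\W$ is therefore given by
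\[ (\Ind_uU)(m')=\bigoplus_\xi U(m_\xi), \]
where $\xi$ runs over these multisets. It is exact and preserves projectives, so that $\Tor_*^\W(Y,\Ind_uU)=\Tor_*^{\OO_u}(Y,U)$.

Let $U_i(m)\subset\Gamma_n(\Z[\SG^i\underline k])$ be spanned by the monomials in whose content each $j$ occurs exactly $m_j$ times. This is a functor on each $\OO_u$. The decomposition of $K_i(m')$ according to content says that
\[ K_i=\bigoplus_u\Ind_uU_i. \]
It follows that $K_\bullet$ computes $\Tor_*^\W(Y,D)$ whenever $Y$ is projective on each $\OO_u$.

This applies to $Y_B$. The map $Y_B\otimes_\W K_\bullet\to\Gamma_n(\Z[\SG^\bullet B])$, which substitutes elements of $B$ for the labels, is simplicial. It is an isomorphism, since in degree $i$ both sides are the sum of the $U_i(m_\xi)$ over all multisets $\xi$ in $B$. Lemma \ref{trees} now gives the first assertion.

It also applies to $V_c$, which is representable on $\OO_{|c|}$ and zero on the other $\OO_u$. Here $V_c\otimes_\W K_i=U_i(c)$ is the quotient of $K_i(c)$ by the monomials with fewer than $|c|$ leaves. The faces which lower the number of leaves become zero in this quotient, so it is the part of multidegree $c$ of $\Gamma_n(J_\bullet)$.
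\end{pf}

\begin{lemma}\label{vanish}
If $c$ does not belong to $\W_s$, then $\Tor_s^\W(V_c,D)=0$.
\end{lemma}

\begin{pf}
For $v\in\N^k$, let $k(v)$ be the number of non-zero coordinates of $v$ and $|v|$ their sum. Let $J_v$ be the part of multidegree $v$ of $J_\bullet$. We will show that
\begin{equation}\label{est}
\pi_s(J_v)\neq0\quad\Longrightarrow\quad k(v)\leq s+1\ \text{ and }\ |v|\leq2^s.
\end{equation}

We first note a consequence. Let $\Phi_r$ be $\Lambda^r$ or $\Gamma_r$, with $r\geq1$. The part of multidegree $w$ of $\Phi_r(J_\bullet)$ is the sum of the products $\bigotimes_v\Phi_{r_v}(J_v)$, with $\sum r_v=r$ and $\sum r_vv=w$. If (\ref{est}) holds for all $v$ which occur in them, then
\begin{equation}\label{est2}
\pi_t\Phi_r(J_\bullet)_w\neq0\quad\Longrightarrow\quad k(w)\leq t+r\ \text{ and }\ |w|\leq2^tr.
\end{equation}
Indeed, let $h(v)$ be the lowest degree in which $J_v$ has homotopy. Since $J_v$ is free, it is homotopy equivalent to a simplicial free group which vanishes in degrees $<h(v)$. The same then holds for $\Phi_{r_v}(J_v)$ when $r_v>0$. By the Eilenberg--Zilber theorem, a product which contributes to $\pi_t$ satisfies $t\geq\sum h(v)$, the sum being over the $v$ with $r_v>0$. There are at most $r$ such $v$, so
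\[ k(w)\leq\sum(h(v)+1)\leq t+r,\qquad |w|\leq r\max|v|\leq2^tr. \]

We now prove (\ref{est}) by induction on $|v|$. Let $R=\Z\oplus\Z^k$ be the augmented ring whose ideal $\Z^k$ has square zero. Its standard resolution by augmented polynomial rings has terms $\Sym(J_i)$, and $J_\bullet$ is the simplicial group of its indecomposables. Applying the bar construction in each degree gives Quillen's spectral sequence \cite[\S6]{Q}
\[ E^2_{s,j}=\pi_s\Lambda^j(J_\bullet)\Longrightarrow\Tor^R_{s+j}(\Z,\Z)=(\Z^k)^{\otimes(s+j)}, \]
which is graded by $\N^k$. Its differentials are $d^r:E^r_{s,j}\to E^r_{s-r,j+r-1}$. In non-zero multidegrees the row $j=0$ vanishes, so no differential enters the row $j=1$.

Suppose that $\pi_s(J_v)\neq0$. If some non-zero element survives, then $|v|=s+1$, and (\ref{est}) holds. Otherwise $\pi_{s-r}\Lambda^r(J_\bullet)_v\neq0$ for some $r\geq2$. Only multidegrees smaller than $v$ occur in this term, so (\ref{est2}) applies by induction. It gives $k(v)\leq s$ and $|v|\leq2^{s-r}r\leq2^s$. This proves (\ref{est}). The lemma follows from (\ref{est2}) for $\Gamma_n$ and lemma \ref{tor}.
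\end{pf}

\begin{pf}[Proof of theorem \ref{higher}]
We show by induction on $i$ that $G_i\to\Omega_i$ is surjective. It is so by construction on the objects of $\W_i$. Let $c$ be an object outside $\W_i$. If $V_c(m)\neq0$, then $|m|=|c|$ and $k(m)\geq k(c)$, so $m$ also lies outside $\W_i$. Hence $V_c\otimes_\W G_j=0$ for all $j\leq i$. By dimension shifting and lemma \ref{vanish},
\[ V_c\otimes_\W\Omega_i=\Tor_i^\W(V_c,D)=0. \]
Thus $\Omega_i(c)$ is generated by the images of the $\Omega_i(m)$ with $|m|<|c|$, and surjectivity follows by induction on $|c|$. So $G_\bullet$ is a projective resolution of $D$. A comparison map $G_\bullet\to K_\bullet$, chosen independently of $B$, now gives i) by lemma \ref{tor}.

The restrictions of $G_0,\ldots,G_i$ to $\W_i$ are projective. Extend them to a projective resolution $G'_\bullet$ of $D$ on $\W_i$, and extend the identity to a map from $G'_\bullet$ to the restriction of $G_\bullet$. The induced map $Y_B\otimes_{\W_i}G'_\bullet\to Q_\bullet(B)$ is an isomorphism in degrees $\leq i$, so its cone has no homology in those degrees. The bar resolution of $D$ on $\W_i$ is also projective, because the groups $D(m)$ are free. It is therefore homotopy equivalent to $G'_\bullet$, and its tensor product with $Y_B$ is $C_\bullet^{(i)}(B)$. This proves ii).
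\end{pf}

\section{Braided groupoids and stacks}

We finally apply these results to the cohomology of $K(B,2)$. Let $K$ be a model for $K(B,2)$ which is a simplicial free abelian group, and let $I$ be the augmentation ideal of the group ring $\Z[K]$. By the d\'ecalage isomorphism \cite[I.4.3.2]{Ill},
\[ I^n/I^{n+1}=\Sym^nK\simeq L\Gamma_nB[2n]. \]

For an abstract group $B$, this filtration splits by the following argument of \cite[Satz 4.16]{DP}. Take for $K$ the reduced free abelian group on a Moore space $X$ of type $(B,2)$. The ring of the infinite symmetric product of $X$ is $\Sym(K)$. Its map to $\Z[K]$ is a quasi-isomorphism by the Dold--Thom theorem, and is an isomorphism on the quotients $I^n/I^{n+1}$. Therefore
\begin{equation}\label{split}
I^n\simeq\bigoplus_{q\geq n}L\Gamma_qB[2q],
\end{equation}
compatibly with the inclusions. Zakharov \cite{Z} has shown that the resulting splitting of $\Z[K]$ is natural, in the derived category, for finitely generated $B$.

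By (\ref{split}), $I^{n+1}$ has no homology in degrees $\leq2n+1$. This property passes to sheaves, by sheafifying a functorial model $K$. On any site, restriction to $I^n$ thus defines a homomorphism
\[ \tau_n:H^{2n+1}(K(B,2),A)\la\Ext^{2n+1}(I^n,A)=\Ext^1(L\Gamma_nB,A). \]
Theorems \ref{main}, \ref{pairs} and \ref{higher} now yield the following statement, in which equivalences are understood to induce the identity on $B$ and $A$.

\begin{corollary}
i) For $n\geq2$, a braided $(2n-2)$-stack with homotopy sheaves $B$ and $A$ determines, through $\tau_n$, an isomorphism class of $\Gamma_n$-structures on $B$. When $A$ and $B$ are abstract groups, every class arises in this way.

ii) Let $A$ and $B$ be abstract groups. The equivalence classes of braided $r$-groupoids with homotopy groups $B$ and $A$ correspond bijectively to the families $(\E_n)_{2\leq2n\leq r+3}$, where $\E_n$ is a class of $\Gamma_n$-structures of level $r+3-2n$.

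iii) In particular, braided $4$-groupoids with homotopy groups $B$ and $A$ are classified by the admissible $\Gamma_3$-torsor pairs.
\end{corollary}

\begin{pf}
The surjectivity in i) and the bijection in ii) follow from (\ref{split}). For iii), the other two summands $\Ext^5(B,A)$ and $\Ext^3(L\Gamma_2B,A)$ of $H^7(K(B,2),A)$ vanish, as noted in \cite{Br}.
\end{pf}

\begin{remark}{\rm
For stacks, theorem \ref{higher} describes all the initial terms (\ref{ext}) of the spectral sequence of the filtration. There is no splitting as in (\ref{split}) for general sheaves, since by Solomadin and Touz\'e \cite{ST} the chains of $K(B,2)$ are not formal as a functor of the free abelian group $B$. We have not computed the differentials of this spectral sequence. We also do not claim that the bounds (\ref{bounds}) are optimal.}
\end{remark}

\end{document}
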